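\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\thmref}{Theorem~\ref}
\newcommand{\propref}{Proposition~\ref}
\newcommand{\corref}{Corollary~\ref}
\newcommand{\lemref}{Lemma~\ref}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Alb}{{\rm Alb}}
\newcommand{\alb}{{\rm alb}}
\newcommand{\adiv}{{\rm adiv}}
\newcommand{\Ar}{{\rm ar}}
\newcommand{\red}{{\rm red}}
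\newcommand{\uni}{{\rm uni}}
\newcommand{\sm}{{\rm sm}}
\newcommand{\nis}{{\rm nis}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}
\title[Reciprocity with modulus over perfect fields]
{Reciprocity for Kato-Saito idele class group with modulus over perfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\emph{Abstract.}
For a normal projective variety over a finite field, Gupta and Krishna
constructed a reciprocity map from the Kato-Saito idele class group with
modulus to a fundamental group with modulus. We construct this map over every
perfect field. We prove that its image is dense, and we describe its kernel,
whenever all geometrically integral varieties over the base field have a
0-cycle of degree one. Among fields of cohomological dimension at most one,
this condition is also necessary for density. Over algebraically closed fields
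of positive characteristic, our result yields Roitman's torsion theorem for
the Chow group of 0-cycles with an arbitrary modulus.
\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Background}
Let $k$ be a perfect field of characteristic $p \ge 0$. Let $X$ be a
geometrically integral normal projective $k$-variety of dimension $d \ge 1$
with function field $K$, and let $D \subset X$ be a nowhere dense closed
subscheme. For a prime divisor $E$, let $n_E$ be the multiplicity of $D$
along $E$. The Kato-Saito idele class group \cite{KS} is
\[
C(X,D) = H^d_\nis(X, \sK^M_{d,(X,D)}).
\]
We write $C(X,D)_0$ for its degree zero subgroup. Let $\pi^\adiv_1(X,D)$ be the
Pontryagin dual of the group of those $\chi \in H^1(K, \Q/\Z)$ whose
non-logarithmic (Abbes-Saito-Matsuda) conductor satisfies
$\Ar_E(\chi) \le n_E$ for every $E$. When $X \setminus D$ is regular, this is
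the group introduced in \cite{GK1}, by purity and \cite[Theorem~7.17]{GK1}.

Suppose that $k$ is finite, $D$ has pure codimension one and $X \setminus D$ is
regular. The main theorem of Gupta and Krishna \cite[Theorem~1.1]{GK1} says
that the Frobenius elements define a homomorphism
\begin{equation}\label{eqn:GK}
C(X,D) \to \pi^\adiv_1(X,D)
\end{equation}
with dense image. They later proved that it restricts to an isomorphism of
finite groups in degree zero \cite[Theorem~1.3]{GK2}. The theorem of \cite{GK1}
is stated without a properness hypothesis, but density needs one. For the
affine line with the origin as modulus, the source of \eqref{eqn:GK} is zero
and the target is $\wh{\Z}$.

The map \eqref{eqn:GK} makes sense for any quasi-finite field, that is, a
perfect field with a chosen isomorphism $G_k \cong \wh{\Z}$. Its degree zero
part makes sense for any perfect field, because for quasi-finite $k$ the degree
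zero part of the target is $H^1(k, \pi^\adiv_1(\ov{X}, \ov{D}))$. In this paper
we determine how far the reciprocity theorem extends in this setting.

\subsection{Main results}
We say that $k$ \emph{has index one} if every geometrically integral
$k$-variety has a 0-cycle of degree one. Finite fields and their algebraic
extensions have index one by the Lang-Weil estimates. So do all pseudo
algebraically closed fields, among them the algebraically closed fields and
the pseudo-finite fields of any characteristic (see \cite{FJ}).

For $p > 0$, we shall construct a connected commutative algebraic group
$\Alb(X,D)$ and a universal regular homomorphism
$\alb \colon C(X,D)_0 \to \Alb(X,D)(k)$. Let $\alb^\uni$ be its composite with
the projection to the largest unipotent quotient of $\Alb(X,D)$.

\begin{thm}\label{thm:Main}
Let $k$, $X$ and $D$ be as above.
\begin{enumerate}
\item There is a reciprocity homomorphism
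\[
\rho_{X|D} \colon C(X,D)_0 \to H^1(k, \pi^\adiv_1(\ov{X}, \ov{D})).
\]
\item Assume that $k$ has index one. Then $\rho_{X|D}$ has dense image. If
$p = 0$, or if $k$ has a finite extension of degree divisible by $p$, then its
kernel is the maximal divisible subgroup of $C(X,D)$.
\item Assume that $k$ has index one and $p > 0$. Then $\alb$ is surjective, and
the maximal divisible subgroup of $C(X,D)$ is
$\Ker(\rho_{X|D}) \cap \Ker(\alb^\uni)$. If $k$ is algebraically closed, then
$\Ker(\alb)$ is divisible.
\item Conversely, assume that ${\rm cd}(k) \le 1$ and that $\rho_{X|\emptyset}$
has dense image for all smooth projective curves $X$ with a rational point.
Then $k$ has index one.
\end{enumerate}
\end{thm}

In particular, we find exactly the quasi-finite fields over which the theorem
of \cite{GK1} holds in its original form.

\begin{cor}\label{cor:QF}
Let $k$ be quasi-finite. Then the Frobenius elements define a homomorphism
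\eqref{eqn:GK} for every pair $(X,D)$. Its image is dense for all $(X,D)$ if
and only if $k$ has index one. In that case, its kernel is the maximal
divisible subgroup of $C(X,D)$. This subgroup is zero if $k$ is finite.
\end{cor}

The algebraically closed case of \thmref{thm:Main} has the following
consequence for the Chow group with modulus of Kerz and Saito \cite{KeS}.

\begin{thm}\label{thm:Roitman}
Let $k$ be algebraically closed of characteristic $p > 0$. Let $X$ be smooth,
and let $D \subset X$ be any effective Cartier divisor. Then the Albanese map
induces a surjection $\CH_0(X|D)_0 \to \Alb(X,D)(k)$ with uniquely divisible
kernel. In particular,
\[
\CH_0(X|D)_{\rm tors} \xrightarrow{\cong} \Alb(X,D)(k)_{\rm tors}.
\]
\end{thm}

For singular $X$, we prove that $\Ker(\alb)$ is divisible over an algebraically
closed field, but we do not prove that it is torsion-free.

\subsection{Comparison with earlier work}
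The class field theories of varieties in \cite{KS}, \cite{KeS}, \cite{GK1} and
\cite{GK2} have a finite base field. Those of \cite{GKR} and \cite{KM} concern
local fields and use Milnor $K$-theory in degree $d+1$. For curves,
\thmref{thm:Main} follows from the theory of Rosenlicht, Lang and Serre
\cite{Serre-AG}. Curves over quasi-finite fields were studied by Rim and
Whaples \cite{RW}.

Albanese varieties with modulus are due to Kato and Russell \cite{KR},
\cite{Ru1}. The torsion theorem with modulus was proved by Binda and Krishna
\cite{BiK} over the complex numbers. In characteristic $p$, Krishna \cite{Kr}
treated the prime-to-$p$ torsion, and the full torsion when $D$ is reduced. For
the algebraic closure of a finite field, see \cite{Ru2} and \cite{GK2}. The new
part of \thmref{thm:Roitman} is the $p$-torsion for non-reduced $D$ over a
general algebraically closed field. We use Krishna's theorem in its proof.

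Our method combines two known ideas. One is to make a class group computation
trivial on a finite cover and then descend along curves. This comes from
Wiesend \cite{Wi} and Kerz-Schmidt \cite{KSch}. The other is to specialize an
identity satisfied by the generic point, as in Bloch-Srinivas \cite{BS}. We can
apply them in the presence of wild ramification because of \lemref{lem:Change}.
It shows that finitely many fixed curves generate the wild part of $C(X,D)$
over all perfect extensions of $k$ at once.

\subsection{Organization of the paper}
In \S~\ref{sec:Groups}, we collect what we need about algebraic groups. In
\S~\ref{sec:ICG}, we describe how $C(X,D)$ varies with $D$. The reciprocity and
Albanese maps are constructed in \S~\ref{sec:Maps}. The main step, a
divisibility theorem, occupies \S~\ref{sec:Div}. We deduce \thmref{thm:Main}
and \corref{cor:QF} in \S~\ref{sec:Proof}, and \thmref{thm:Roitman} in
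\S~\ref{sec:Tors}.

\subsection{Notation}
A bar denotes base change to $\ov{k}$. We write $Z_0(U)$ for the group of
0-cycles on $U$ and $H_1(\ov{U})$ for $\pi^{\rm ab}_1(\ov{U})$. We put
$\Pi_D = \pi^\adiv_1(\ov{X}, \ov{D})$. For a profinite $G_k$-module $M$, the
group $H^1(k,M)$ is the inverse limit of the discrete groups $H^1(k,F)$ over the
finite quotient modules $F$ of $M$. It carries the limit topology. Sheaf
cohomology is Nisnevich cohomology.

\section{Algebraic groups and regular maps}\label{sec:Groups}
\subsection{Fundamental groups of algebraic groups}
An \emph{algebraic group} will be a smooth commutative $k$-group of finite type,
replaced by its perfection if $p > 0$. A morphism from a variety to such a group
is understood to be defined on the perfection of the variety. Algebraic groups
form an abelian category. Serre's geometric fundamental group \cite{Serre-PA}
attaches to an exact sequence $0 \to G' \to G \to G'' \to 0$ an exact sequence
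of $G_k$-modules
\begin{equation}\label{eqn:LES}
0 \to \pi_1G' \to \pi_1G \to \pi_1G'' \to \pi_0G' \to \pi_0G \to \pi_0G'' \to 0.
\end{equation}
For connected $G$, the isogenies onto $G$ define the Kummer map
$\delta \colon G(k) \to H^1(k, \pi_1G)$.

\begin{lem}\label{lem:Groups}
Let $G$ be an algebraic group.
\begin{enumerate}
\item Given a family of homomorphisms $H_i \to G$ with $H_i$ connected, there is
a finite product $H$ of the $H_i$ such that the images of $H$ and $\pi_1H$
contain those of every $H_i$ and $\pi_1H_i$, respectively.
\item If $p > 0$, a homomorphism from a connected group to $G$ which is zero on
$\pi_1$ is zero.
\item If $k$ has index one, then $H^1(k,G) = 0$ for connected $G$. Hence a
surjection with connected kernel is surjective on $k$-points.
\item Let $p > 0$ and let $k$ have index one. Let $\alpha \colon H \to G$ and
$\beta \colon B \to G$ be homomorphisms with $H$ and $B$ connected. If
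$\alpha(\pi_1H) \subset \beta(\pi_1B)$, then $\alpha(H(k)) \subset \beta(B(k))$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), choose $H$ whose image $I$ has maximal dimension. By \eqref{eqn:LES},
the image of $\pi_1H$ has finite index in $\pi_1I$. Now choose $H$ so that this
index is minimal. Part (2) holds because a nonzero connected group has infinite
$\pi_1$ when $p > 0$. For (3), a torsor under a connected group has a 0-cycle of
degree one, so its class is trivial.

In (4), we have $\alpha(H) \subset \beta(B)$ by (2). The identity component of
$H \times_G B$ therefore maps onto $H$. This map is surjective on $\pi_1$, since
$\pi_1$ is left exact. Its kernel is thus connected, and we apply (3).
\end{proof}

\begin{lem}\label{lem:Unip}
Suppose that $p > 0$ and that $k$ has a finite extension of degree divisible
by $p$. If $G$ is connected and unipotent, then $H^0(k, \pi_1G) = 0$ and
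$\delta$ is injective.
\end{lem}
\begin{proof}
The group $G$ is a successive extension of copies of $\G_a$. By d\'evissage, we
may assume that $G = \G_a$. Then $\pi_1G = \Hom(\ov{k}, \Z/p)$.

Since $G_k$ is torsion-free, its $p$-Sylow subgroups are infinite. Any
$a \in \ov{k}$ therefore lies in a finite Galois extension $k'/k$ with
$p \mid [k':k(a)]$. Its trace from $k'$ to $k$ vanishes. By the normal basis
theorem, $a$ is zero in the coinvariants of $\ov{k}$. This gives
$H^0(k,\pi_1G) = 0$.

Next, choose a finite extension $k'$ on which $\wp(x) = x^p - x$ is not
surjective. If $a \in k$ is nonzero, then $ca \notin \wp(k')$ for some
$c \in k'$. Hence $\delta(a) \ne 0$.
\end{proof}

\subsection{Curves}
Let $U$ be a smooth geometrically integral quasi-projective variety of positive
dimension. We use the following form of Bertini's theorem. See \cite{AK} and
\cite[Th\'eor\`eme~6.3]{Jou} for infinite $k$, and \cite{Po} and \cite{CP} for
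finite $k$.

\begin{enumerate}
\item[(B)] Given finitely many closed points of $U$ and a finite quotient $Q$ of
$\pi_1(\ov{U})$, there is a smooth geometrically connected affine curve
$Y \subset U$ through these points such that $\pi_1(\ov{Y}) \to Q$ is onto.
\end{enumerate}

For a smooth integral affine $k$-curve $Y$, let $J(Y)$ be its generalized
Jacobian for a modulus $\fm$ whose support is the boundary of $Y$. We always
take $\fm$ large enough for the maps under discussion to be defined. The group
$J(Y)(k)$ is the quotient of $Z_0(Y)_0$ by the divisors of functions which are
congruent to $1$ modulo $\fm$. The dual of $\pi_1J(Y)$ is the group of
characters of $\ov{Y}$ with conductor at most $\fm$ (see \cite{Serre-AG}).

For a boundary point $x$ and $n \ge 0$, let $R_{x,n}$ be the algebraic group of
local units at $x$ which are congruent to $1$ modulo $\fm_x^n$, truncated at a
high level. It is connected and maps to $J(Y)$. A character has conductor at
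most $n$ at the points over $x$ if and only if it vanishes on $\pi_1R_{x,n}$.

\subsection{Regular maps}
A \emph{regular map} $f$ from $U$ to a connected algebraic group $G$ is a
morphism from a dense open $U' \subset U$ to a $G$-torsor. It induces a
homomorphism $f \colon Z_0(U')_0 \to G(k)$. By Rosenlicht's theorem, it induces
$J(Y) \to G$ for every curve $Y \subset U'$. It also induces a map $f_*$ from
the abelianized Galois group of $\ov{k}(U)$ to $\pi_1G$.

We say that $f$ \emph{detects} a quotient of this Galois group if $\Ker(f_*)$
has trivial image in that quotient. Following Serre \cite{Serre-MU}, we call $f$
\emph{maximal} if the differences of its values generate $G$ and $f_*$ is onto.

\begin{lem}\label{lem:Regular}
The following hold.
\begin{enumerate}
\item Every regular map is the composite of a maximal one and a homomorphism
with finite kernel.
\item If $f$ is maximal and $k$ has index one, then
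$f \colon Z_0(U')_0 \to G(k)$ is onto for every dense open $U'$ on which $f$ is
defined.
\item Every regular map over $\ov{k}$ factors through one defined over $k$.
\item Every finite quotient of $H_1(\ov{U})$ is detected by a maximal regular
map.
\end{enumerate}
\end{lem}
\begin{proof}
Apply \lemref{lem:Groups}(1) to the Jacobians of the curves in $U'$, and let
$J \to G$ be the resulting map. By (B), its image $I$ contains all differences
of values of $f$. Let $G_1$ be the quotient of $J$ by the identity component of
the kernel. The pull-back of the isogeny $G_1 \to I$ to $\ov{U'}$ splits over
every curve, so it splits by (B). Hence $f$ lifts to $G_1$ over $\ov{k}$. The
lift is unique up to translation and therefore descends to a regular map over
$k$. It is maximal, which proves (1). If $f$ is maximal, then $G_1 = G$, and (2)
follows from \lemref{lem:Groups}(3).

For (3), use Weil restriction. By \cite[Chapter~VI, \S~2]{Serre-AG}, a finite
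abelian extension of $\ov{k}(U)$ is the pull-back of an isogeny under a rational
map. Together with (1) and (3), this gives (4).
\end{proof}

\section{The idele class group and transversal branches}\label{sec:ICG}
\subsection{Recollections}
For a Henselian discrete valuation field $F$ and $n \ge 0$, consider the
subgroups
\[
U_n = \{1+\fm_F^n, F^\times, \ldots, F^\times\}, \qquad
U'_n = \{1+\fm_F^n, \sO_F^\times, \ldots, \sO_F^\times\}
\]
of $K^M_d(F)$, where $1 + \fm_F^0$ means $\sO_F^\times$. We have
$U_{n+1} \subset U'_n \subset U_n$ by \cite[Lemma~6.2]{GK1}.

Let $\sK_D$ be the sheaf on $X$ of those generic sections of $\sK^M_d$ which lie
in $U'_{n_E}$ along each prime divisor $E$. The map
$\sK^M_{d,(X,D)} \to \sK_D$ is generically bijective and is surjective in
codimension one. Since the Nisnevich cohomological dimension is bounded by the
dimension of the support, we get $C(X,D) = H^d(X, \sK_D)$. We may therefore
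regard $D$ as the Weil divisor $\sum n_EE$, and we do so from now on. We put
$U_D = X_\sm \setminus |D|$.

We use the following facts. As explained in \cite[\S~3.5]{GK1}, the results of
\cite{KS} on nice schemes hold for regular schemes over a field.

\begin{enumerate}
\item[(C1)] Let $Z$ be an integral projective variety of dimension $e$, let
$Z' \subset Z$ be a proper closed subscheme, and let $r \ge 0$. Then
$H^e(Z, \sK^M_{e+r,(Z,Z')})$ is generated by the groups $K^M_r(k(x))$, where $x$
runs through the closed points of any dense open subset of
$Z_\sm \setminus Z'$ \cite[Theorem~2.5]{KS}. In particular,
$Z_0(U) \to C(X,D)$ is onto for every dense open $U \subset U_D$.
\item[(C2)] For a curve $Y \subset U_D$, the map $Z_0(Y)_0 \to C(X,D)$ factors
through $J(Y)(k)$ for a large modulus. The local units at a boundary point map
to their idele classes. See \cite[Propositions~2.7, 2.9]{KS} and
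\cite[Proposition~4.5]{GK1}.
\item[(C3)] For a finite extension $k'/k$, the push-forward of cycles induces
$C(X_{k'},D_{k'}) \to C(X,D)$. See \cite[Lemma~4.3]{KS} and
\cite[Proposition~3.5]{GK1}.
\item[(C4)] Let $\mathcal{F}$ be a reciprocity sheaf and let
$a \in \mathcal{F}(U)$ for a smooth dense open $U \subset X$. For a large
divisor $D'$, the map $Z_0(U \setminus |D'|) \to \mathcal{F}(k)$ given by
$[x] \mapsto {\rm Tr}_{k(x)/k}\, a(x)$ factors through $C(X,D')$. This is the
reciprocity law for the higher local symbols of R\"ulling and Saito \cite{RS}.
\end{enumerate}

Smooth commutative groups are reciprocity sheaves \cite{KSY}. Applying (C4) over
$\ov{k}$, we see that every regular map on $X$ factors through some $C(X,D')_0$.

\subsection{Changing the modulus}
Suppose that $h_1, \ldots, h_r$ cut out a closed subset $Z$ in a neighborhood of
it. A section of a sheaf over the locus $h_1 \cdots h_r \ne 0$ then has a
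\emph{\v{C}ech class} in $H^r_Z$. It is obtained by applying $r$ boundary maps,
whose order affects only the sign. The class of a smooth closed point in
$C(X,D)$ is the \v{C}ech class of the symbol of a regular system of parameters.

A \emph{transversal branch} along a prime divisor $E$ is an integral curve in
$X$ together with a closed point $x \in E$ at which $X$, $E$ and the curve are
smooth, and the curve is transversal to $E$. We require that $x$ lie on no other
divisor under discussion. By (C2), a transversal branch gives maps
$R_{x,n}(k) \to C(X,D)$.

\begin{lem}\label{lem:Change}
Let $E$ be a prime divisor and put $n = n_E$. Let $W$ be the kernel of
$C(X,D+E) \to C(X,D)$.
\begin{enumerate}
\item For every transversal branch along $E$, the map $R_{x,n}(k) \to C(X,D)$ is
zero.
\item If $n = 0$ or $p > 0$, then $W$ is generated by the images of the groups
$R_{x,n}(k)$, with $x$ in any given dense open subset of $E$. Otherwise, $W$ is
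divisible.
\item If $n \ge 1$ and $p > 0$, there are finitely many branches whose groups
$R_{x,n}(L)$ generate the kernel of $C(X_L, D_L+E_L) \to C(X_L,D_L)$ for every
perfect field $L \supset k$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose parameters $t, s_1, \ldots, s_{d-1}$ at $x$ such that $t$ defines $E$ and
the $s_i$ define the branch. For a unit $u \in \sO^h_{X,x}$, put
$\xi = \{u, s_1, \ldots, s_{d-1}\}$. Taking the boundaries along the $s_i$
first, we see that the \v{C}ech class of $\xi$ is, up to sign, the idele class
of the restriction of $u$ to the branch. If $u \equiv 1$ modulo $t^n$, then
$\xi$ is a section of $\sK_D$ on the locus $s_1 \cdots s_{d-1} \ne 0$. Its
boundary along $t$ vanishes, and this proves (1).

Put $\sQ = \sK_D/\sK_{D+E}$. This is a sheaf on $E$ whose sections are
determined by their generic values in $U'_n/U'_{n+1}$. The group $W$ is the
image of $H^{d-1}(E, \sQ)$. Taking the boundary along $t$ first, we see that the
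class of $u$ in $W$ comes from the \v{C}ech class of $\xi$ in
$H^{d-1}_x(E,\sQ)$. We have to show that these classes generate.

Let $\kappa = k(E)$. If $n = 0$, the generic stalk of $\sQ$ is $K^M_d(\kappa)$,
and there is a generically surjective map $\sK^M_{d,(E,D \cap E)} \to \sQ$. We
conclude by (C1) with $r = 1$. If $n \ge 1$ and $p = 0$, the generic stalks of
$\sQ$ are divisible, and hence so is $H^{d-1}(E,\sQ)$.

Let now $n \ge 1$ and $p > 0$. Fix a uniformizer $t \in K$ of $E$. Let
$\sQ' \subset \sQ$ consist of the sections with generic value in
$U_{n+1}/U'_{n+1}$. By \cite[\S~4]{BK}, there are surjective homomorphisms
\begin{align*}
\Omega^{d-1}_\kappa &\to U'_n/U_{n+1}, &
a \dlog b_1 \wedge \cdots \wedge \dlog b_{d-1} &\mapsto
\{1+at^n, b_1, \ldots, b_{d-1}\}, \\
\Omega^{d-2}_\kappa &\to U_{n+1}/U'_{n+1}, &
a \dlog b_1 \wedge \cdots \wedge \dlog b_{d-2} &\mapsto
\{1+at^{n+1}, t, b_1, \ldots, b_{d-2}\}.
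\end{align*}
Since $k$ is perfect, it suffices to take the $b_i$ from a fixed lift to $K$ of
a separating transcendence basis of $\kappa$. The symbols on the right are then
sections of $\sK_D$ near $E$, provided that $a$ is regular and vanishes to high
order along the other components of $D$, ${\rm div}(t)$ and ${\rm div}(b_i)$.
Hence there are coherent subsheaves $\sV \subset \Omega^{d-1}_\kappa$ and
$\sV' \subset \Omega^{d-2}_\kappa$ of full rank on $E$, with generically
surjective maps
\[
\sV \to \sQ/\sQ', \qquad \sV' \to \sQ'.
\]
These maps are surjective on $H^{d-1}$.

The space $H^{d-1}(E,\sV)$ is finite-dimensional and dual to
$\Hom(\sV, \omega_E)$. An element of the latter space is zero if it vanishes at
a dense set of closed points. So $H^{d-1}(E,\sV)$ is spanned by the \v{C}ech
classes of the sections $\omega/(s_1 \cdots s_{d-1})$, with $\omega \in \sV_x$,
at finitely many points $x$ of the given open set. The same holds for $\sV'$. We
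take these points where $t$ defines $E$ and where $\sV$ and $\sV'$ are the
sheaves of regular forms.

For $\sV$, the resulting classes are those of
$\{1+ct^n, s_1, \ldots, s_{d-1}\}$ with $c \in k(x) \subset \sO^h_{X,x}$. They
come from transversal branches. For $\sV'$, they are those of
$\{1+ct^{n+1}/s_1, t, s_2, \ldots, s_{d-1}\}$, up to a permutation of the $s_i$.
For $y \in \fm^n$ and $z \in \fm$, we have
$\{1-y,1-z\} \equiv -\{1-yz,-z\}$ modulo $U_{n+2}$ in $K_2$
(see \cite[Lemma~4.1]{BK}). Therefore
\[
\{1+ct^n, s_1+t\} - \{1+ct^n, s_1\} = \{1+ct^n, 1+t/s_1\}
\equiv \{1+ct^{n+1}/s_1, t\}
\]
modulo $U'_{n+1}$. So each of the classes from $\sV'$ is a difference of classes
from the two branches with equations $(s_1+t, s_2, \ldots, s_{d-1})$ and
$(s_1, \ldots, s_{d-1})$. This proves (2).

Over a perfect field $L \supset k$, we may use the sheaves $\sV_L$ and $\sV'_L$.
Their cohomology is spanned by the classes at the same points, now with
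$c \in k(x) \otimes_k L$. This proves (3).
\end{proof}

\subsection{Ramification along branches}
We recall how conductors behave under restriction to curves. Part (1) below is
the rank one case of \cite[Theorem~4.2]{HY}, and part (2) is that of
\cite[Corollary~3.9]{Sa}. See also \cite[\S~2]{KeS}. Both parts are elementary
when $p = 0$.

\begin{thm}\label{thm:Ram}
Let $\chi \in H^1(\ov{k}(X), \Q/\Z)$.
\begin{enumerate}
\item Suppose that $\chi$ is a character of $\Pi_D$. Let $Y$ be a smooth curve
mapping to $\ov{X}_\sm$ but not into $\ov{D}$. Then the conductor of $\chi|_Y$
is bounded by the pull-back of $D$.
\item Let $E$ be a prime divisor of $\ov{X}$. At a general point of $E$, the
conductor of $\chi$ on a transversal branch equals $\Ar_E(\chi)$ for all tangent
directions outside a hyperplane.
\end{enumerate}
\end{thm}

A vector space is never the union of two proper subspaces. So the branches
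defined over $k$ suffice in (2). It follows that $\chi$ is a character of
$\Pi_D$ if and only if it vanishes on $\pi_1R_{x,n_E}$ for all transversal
branches along all $E$.

\begin{cor}\label{cor:FG}
For every prime $\ell$, the pro-$\ell$ part of $\Pi_D$ is an extension of a
finitely generated $\Z_\ell$-module by a group of finite exponent. It is
finitely generated if $\ell \ne p$ or if $D$ is reduced.
\end{cor}
\begin{proof}
For $\ell \ne p$, the group $H^1(\ov{U}_D, \Z/\ell)$ is finite. If $D$ is
reduced, the pro-$p$ part of $\Pi_D$ is that of $H_1(\ov{X}_\sm)$. This is a
quotient of $H_1$ of a smooth complete intersection curve contained in
$\ov{X}_\sm$, so it is finitely generated. In general, the kernel of
$\Pi_D \to \Pi_{D_\red}$ is topologically generated by the images of the groups
$\pi_1(R_{x,1}/R_{x,n_E})$. These are killed by a fixed power of $p$.
\end{proof}

\section{The reciprocity and Albanese maps with modulus}\label{sec:Maps}
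\subsection{The reciprocity map}
For a finite set $Z$ of closed points of $U \subset U_D$, relative \'etale
homology gives an exact sequence of $G_k$-modules
\[
0 \to H_1(\ov{U}) \to H_1(\ov{U}, \ov{Z}) \to Z_0(\ov{Z})_0 \otimes \wh{\Z}
\to 0.
\]
The connecting maps define $\rho \colon Z_0(U)_0 \to H^1(k, H_1(\ov{U}))$. For
example, the difference of two rational points is sent to the torsor of paths
between them. This construction is functorial. For a regular map $f$ defined on
$U$, it satisfies
\begin{equation}\label{eqn:Kummer}
f_* \circ \rho = \delta \circ f.
\end{equation}
The following is \thmref{thm:Main}(1).

\begin{prop}\label{prop:Rec}
The map $\rho$ induces a homomorphism
$\rho_{X|D} \colon C(X,D)_0 \to H^1(k, \Pi_D)$.
\end{prop}
\begin{proof}
It is enough to treat the composite $\rho_F \colon Z_0(U_D)_0 \to H^1(k,F)$ for
a finite quotient module $F$ of $\Pi_D$. Choose a maximal regular map $f$ to a
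group $G$ which detects $F$. Then $F$ is a quotient of $\pi_1G$. By
\eqref{eqn:Kummer} and (C4), the restriction of $\rho_F$ to the cycles on a
small open set $U$ factors through $C(X,D')_0$ for some $D' \ge D$.

On $R_{x,n_E}(k)$, this map is the Kummer map followed by the map induced by
$\pi_1R_{x,n_E} \to F$. The latter is zero by \thmref{thm:Ram}. Moreover,
$H^1(k,F)$ has no nonzero divisible subgroup. We now lower $D'$ to $D$ one prime
divisor at a time. By \lemref{lem:Change}(2), our map factors through
$C(X,D)_0$.

Finally, let $z$ be any cycle of degree zero on $U_D$. Choose a curve which
contains its support and meets $U$. By weak approximation on this curve, we can
move $z$ into $U$ without changing its class in $C(X,D)$ or its image under
$\rho_F$.
\end{proof}

\subsection{The Albanese map}
Assume that $p > 0$. We say that a regular map $f$ on $X$ \emph{has modulus $D$}
if $f_*$ factors through $\Pi_D$. By \thmref{thm:Ram} and
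\lemref{lem:Groups}(2), this means that $R_{x,n_E} \to G$ is zero for all
transversal branches. By (C4) and \lemref{lem:Change}, it also means that $f$
factors through $C(\ov{X},\ov{D})_0$.

\begin{prop}\label{prop:Alb}
There is a maximal regular map $\alb$ with modulus $D$, with values in a group
$\Alb(X,D)$, through which every regular map with modulus $D$ factors.
\end{prop}
\begin{proof}
By \lemref{lem:Regular}(1), applied to products, the maximal regular maps with
modulus $D$ form a directed system. Its transition maps are surjective with
connected kernel. It is therefore enough to bound the dimension of the target
$G$ of such a map.

Use \lemref{lem:Change}(3) at each step from $D_\red$ to $D$. Let $R$ be the
product of the groups $R_{x,1}/R_{x,n_E}$ over the finitely many branches so
obtained. The map to the cokernel $G_1$ of $R \to G$ is maximal and has modulus
$D_\red$. By \corref{cor:FG}, the pro-$p$ part of $\pi_1G_1$ is finitely
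generated, so $G_1$ has no quotient $\G_a$. For large $a$, the group $p^aG_1$ is
semi-abelian and $G_1/p^aG_1$ is unipotent. Hence $G_1$ is semi-abelian. Its
dimension is at most the rank of the pro-$\ell$ part of $\Pi_D$, for any
$\ell \ne p$.
\end{proof}

We write $A = \Alb(X,D)$ and $T = \Ker(\alb \colon C(X,D)_0 \to A(k))$. To treat
all characteristics together, we put $A = 0$ and $T = C(X,D)_0$ when $p = 0$.

\section{A divisibility theorem}\label{sec:Div}
In this section, $k$ has index one. We prove the following.

\begin{thm}\label{thm:Key}
For every $m \ge 1$, there is a regular map $f$, defined on a dense open
$U \subset U_D$, with the following property. If $z \in Z_0(U)_0$ and
$f(z) = 0$, then the class of $z$ in $C(X,D)$ lies in $mT$.
\end{thm}

The map $f$ need not have modulus $D$. The theorem is the combination of
Propositions~\ref{prop:Cover} and \ref{prop:Descent} below.

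\subsection{Dividing the generic point}
We first prove the statement for cycles which come from a suitable cover.

\begin{prop}\label{prop:Cover}
For every $m \ge 1$, there are a dense open $U \subset U_D$, a finite \'etale map
$g \colon S \to U$ with $S$ geometrically connected, and a morphism
$f' \colon S \to G'$ to a connected algebraic group, with the following
property. If $z' \in Z_0(S)_0$ and $f'(z') = 0$, then $g_*z' \in mT$. If $p = 0$,
we can take $G' = 0$.
\end{prop}
\begin{proof}
Fix a cycle $z_0$ of degree one on $U_D$. Let $F$ be the perfect closure of $K$,
and let $\eta \in X(F)$ be the generic point. By Bertini's theorem \cite{AK},
there is a smooth projective geometrically connected curve
$Y \subset (X_\sm)_F$ which contains $\eta$ and the support of $z_0$, and which
meets $D_\red$ transversally at smooth points. Let $J$ be its generalized
Jacobian with modulus $D|_Y$, and let $J_u$ be the unipotent radical of $J$.

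Let $L \supset F$ be perfect. As $Y$ has a cycle of degree one, the points of
$J(L)$ are classes of cycles. By (C2) and \lemref{lem:Change}(1), we have a map
$J(L) \to C(X_L,D_L)$. It carries $J_u(L)$ into the kernel of the projection to
$C(X_L, (D_\red)_L)$.

Map $Y \setminus |D|$ to the semi-abelian variety $J/J_u$ by
$y \mapsto [y] - z_0$. Let $\wt{Y}$ be the pull-back of multiplication by $m$.
It is geometrically connected over $F$, since the map to $J/J_u$ is surjective
on geometric fundamental groups. We now take for $L$ the perfect closure of
$F(\wt{Y})$. Then $k$ is algebraically closed in $L$. The tautological point
$\eta' \in Y(L) \subset X(L)$ lies over the generic point of $X$, because $Y$
contains $\eta$. By construction, $[\eta'] - z_0$ is divisible by $m$ in
$(J/J_u)(L) = J(L)/J_u(L)$.

If $p = 0$, then $J_u(L)$ is divisible. If $p > 0$, we apply
\lemref{lem:Change}(3) to the image of $J_u(L)$. In both cases, we obtain an
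identity
\begin{equation}\label{eqn:Generic}
[\eta'] - z_0 = mw + c_1 + \cdots + c_r \quad \mbox{in } C(X_L,D_L).
\end{equation}
Here $w$ is a cycle of degree zero. By (C1), we may take it to be supported
where $\alb$ is defined. Each $c_i$ is a cycle on $(Y_i)_L$ which has degree zero
on every geometric component, for a curve $Y_i \subset U_D$ \emph{defined
over $k$}. We have $r = 0$ if $p = 0$.

Write $L$ as the filtered colimit of the rings of smooth affine geometrically
integral $k$-varieties $S$. For $S$ far enough in this system, $\eta'$ extends
to a dominant map $g \colon S \to U_D$. All cycles in \eqref{eqn:Generic} extend
to combinations of closed subschemes of $U_D \times S$ which are finite \'etale
over $S$ and are cut out, in a neighborhood, by $d$ functions. The \v{C}ech
classes of the corresponding symbols lie in
$H^d(X \times S, \sK^M_{d,(X \times S, D \times S)})$. They restrict to the cycle
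classes on every fiber. The colimit of these cohomology groups is $C(X_L,D_L)$.
So we may assume that \eqref{eqn:Generic} holds over $S$, and hence over every
closed point of $S$. Using (C3), we get
\[
g_*z' = m\,w_*z' + \sum_i (c_i)_*z' \quad \mbox{in } C(X,D)
\]
for all $z' \in Z_0(S)_0$.

The relative cycles $w$ and $c_i$ define a morphism
\[
f' \colon S \to G' = A \times \prod_i J(Y_i).
\]
Suppose that $f'(z') = 0$. Then each $(c_i)_*z'$ is zero in $C(X,D)$ by (C2),
and $w_*z' \in T$. Thus $g_*z' \in mT$.

It remains to make $g$ finite \'etale. By \cite{Jou} and \cite{CP}, we may
replace $S$ by a geometrically integral subvariety of dimension $d$ which
dominates $X$. After shrinking, $g$ is a finite radicial map followed by a
finite \'etale map. The radicial part changes neither the 0-cycles nor the
perfection of $S$, so we may discard it.
\end{proof}

\subsection{Descent along a finite cover}
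\begin{prop}\label{prop:Descent}
Let $U \subset U_D$ be dense open. Let $g \colon S \to U$ be finite \'etale with
$S$ geometrically connected. Let $f' \colon S \to G'$ be a morphism to a
connected algebraic group, with $G' = 0$ if $p = 0$. Then there is a regular map
$f$, defined on a dense open $U_1 \subset U$, with the following property. Every
$z \in Z_0(U_1)_0$ with $f(z) = 0$ is equal in $C(X,D)$ to $g_*z'$ for some
$z' \in Z_0(S)_0$ with $f'(z') = 0$.
\end{prop}
\begin{proof}
Let $Y \subset U$ be a curve such that $Y' = g^{-1}(Y)$ is geometrically
connected. Let $B_Y$ be the kernel of the norm $J(Y') \to J(Y)$. We allow all
moduli for which the norm and the maps $J(Y') \to G'$ and $J(Y)(k) \to C(X,D)$
are defined. Apply \lemref{lem:Groups}(1) to the maps $B_Y^0 \to G'$, and let
$\beta \colon B \to G'$ be the result. The points of $B(k)$ are represented by
cycles on $S$ whose push-forward is zero in $C(X,D)$. Put
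$P = \pi_1G'/\beta(\pi_1B)$, and let $N$ be the kernel of $H_1(\ov{S}) \to P$.

\smallskip
\emph{Step 1. The kernel of $g_* \colon H_1(\ov{S}) \to H_1(\ov{U})$ is
contained in $N$.}
Let $P_0$ be a finite quotient of $P$. Choose an open normal subgroup of
$\pi_1(\ov{U})$ which lies in the kernel of $\pi_1(\ov{S}) \to P_0$, and let $Q$
be the quotient. By (B), there is a curve $Y$ such that $\pi_1(\ov{Y}) \to Q$ is
onto. Its inverse image $Y'$ is geometrically connected.

An element of $\Ker(g_*)$ lifts to some $\gamma \in \pi_1(\ov{S})$ whose image in
$Q$ is a product of commutators. Lift that image to a product of commutators
$\gamma'$ in $\pi_1(\ov{Y})$. Then $\gamma'$ lies in $\pi_1(\ov{Y'})$ and has the
same image in $P_0$ as $\gamma$. Its class in $\pi_1J(Y')$ is killed by the
norm, so this class lies in $\pi_1B_Y$. Hence its image in $P_0$ is zero.

\smallskip
\emph{Step 2. The quotient $M = H_1(\ov{U})/g_*N$ is detected by a regular map.}
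If $p = 0$, then $M$ is finite and we use \lemref{lem:Regular}(4). Assume that
$p > 0$. Let $\wt{S}$ be the Galois closure of $\ov{S} \to \ov{U}$, with group
$\Gamma$. Let $h \colon \wt{S} \to \ov{G'/\beta(B)}$ be induced by $f'$.

For $\sigma \in \Gamma$, the map $h \circ \sigma - h$ is zero on $H_1(\wt{S})$
by Step~1. It is therefore constant, by Lemmas~\ref{lem:Regular}(1) and
\ref{lem:Groups}(2). These constants define a homomorphism from $\Gamma$, so
they form a finite subgroup. Let $G_0$ be the quotient of $\ov{G'/\beta(B)}$ by
this subgroup. Then $h$ descends to a morphism $\ov{U} \to G_0$, which induces a
map $M \to \pi_1G_0$.

The subgroup $H_1(\ov{S})/N$ has finite index in $M$ and embeds in $P$. The map
$P \to \pi_1G_0$ has finite kernel by \eqref{eqn:LES}. So $M \to \pi_1G_0$ has
finite kernel. This kernel injects into some finite quotient of $M$, and the
claim follows from \lemref{lem:Regular}(3) and (4).

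\smallskip
\emph{Step 3. Choice of $f$.}
Let $f$ be a maximal regular map which detects $M$, with target group $G$. Let
$f''$ be a maximal regular map on $S$ through which $(f', f \circ g)$ factors,
with target group $G''$. Choose $U_1$ so that both maps are defined over it. Let
$H$ be the kernel of the surjection $G'' \to G$.

Let $\Phi$ be the finite cokernel of $g_* \colon H_1(\ov{S}) \to H_1(\ov{U})$.
It does not change when $U$ is shrunk, and it is a quotient of $M$. Since $f$
and $f''$ are maximal, \eqref{eqn:LES} gives
\begin{equation}\label{eqn:Phi}
\pi_0H = {\rm Coker}(\pi_1G'' \to \pi_1G) \cong \Phi.
\end{equation}
An element of $\pi_1H$ has the form $f''_*(\gamma)$ with $f_*g_*(\gamma) = 0$.
Thus $g_*(\gamma)$ is zero in $M$. By Step~1, the image of $\gamma$ in
$H_1(\ov{S})$ lies in $N$. This shows that the image of $\pi_1H$ in $\pi_1G'$
lies in $\beta(\pi_1B)$. By \lemref{lem:Groups}(4), or trivially if $p = 0$, we
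conclude that
\begin{equation}\label{eqn:Lift}
\mbox{the image of $H^0(k)$ in $G'(k)$ lies in } \beta(B(k)).
\end{equation}

\smallskip
\emph{Step 4. Lifting the cycle.}
Let $z \in Z_0(U_1)_0$ satisfy $f(z) = 0$. By (B), choose a curve
$Y \subset U_1$ through the support of $z$ such that $\pi_1(\ov{Y})$ maps onto
the monodromy group of $\ov{S} \to \ov{U}$. Then the cokernel of
$H_1(\ov{Y'}) \to H_1(\ov{Y})$ is $\Phi$. It maps onto $\pi_0B_Y$, and
$\pi_0B_Y$ maps to $\pi_0H$. The composite is bijective by \eqref{eqn:Phi}, so
$\pi_0B_Y \cong \pi_0H$. It follows that
\[
J(Y') \to J(Y) \times_G (G''/H^0)
\]
is surjective with connected kernel $B_Y^0$.

By \lemref{lem:Groups}(3), the point $(z,0)$ lifts to a cycle
$z_1 \in Z_0(Y')_0$. It satisfies $g_*z_1 = z$ in $C(X,D)$ and
$f''(z_1) \in H^0(k)$. By \eqref{eqn:Lift}, there is a cycle $b$ representing a
point of $B(k)$ such that $f'(z_1) = f'(b)$. We take $z' = z_1 - b$.
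\end{proof}

\section{The reciprocity theorem}\label{sec:Proof}
\subsection{Passage to the given modulus}
We now replace the auxiliary map of \thmref{thm:Key} by invariants of the pair
$(X,D)$.

\begin{prop}\label{prop:Exact}
Assume that $k$ has index one. Then
\[
\Ker(\rho_{X|D}) \cap \Ker(\alb^\uni) = \bigcap_{m \ge 1} m\,C(X,D)_0.
\]
If $k$ is algebraically closed and $p > 0$, then $T$ is divisible.
\end{prop}
\begin{proof}
The targets of $\rho_{X|D}$ and $\alb^\uni$ are inverse limits of groups of
finite exponent. So the right side is contained in the left side.

Fix $m$ and let $f$ be as in \thmref{thm:Key}, with target group $G$. We may
assume that $f$ is maximal and that $\alb$ factors through it. Apply
\lemref{lem:Groups}(1) to the maps $R_{x,n_E} \to G$ for all transversal
branches, and let $r \colon R \to G$ be the result. By \lemref{lem:Change}(1),
the elements of $r(R(k))$ are values of $f$ on cycles which vanish in $C(X,D)$.
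By \thmref{thm:Ram}, the group $\pi_1G/r(\pi_1R)$ is a quotient of $\Pi_D$. If
$p > 0$, this and the universal property give $G/r(R) = A$.

Suppose that $k$ is algebraically closed, $p > 0$ and $z \in T$. Then
$f(z) \in r(R(k))$. So we can represent $z$ by a cycle killed by $f$, and
$z \in mT$. This proves the last assertion.

In general, let $z$ be killed by $\rho_{X|D}$ and $\alb^\uni$. Consider
\[
\alpha \colon G \times R \to G, \qquad \alpha(a,b) = ma + r(b),
\]
and let $I$ be its image. Then $V = G/I = A/mA$ is unipotent. Since
$\alb^\uni(z) = 0$, we have $f(z) \in I(k)$. There is an exact sequence
\[
0 \to F \to \pi_1G/\alpha(\pi_1(G \times R)) \to \pi_1V \to 0,
\qquad F = \pi_0\Ker(\alpha).
\]
Denote its middle term by $P$. By \lemref{lem:Groups}(3), the only obstruction
to lifting $f(z)$ to $(G \times R)(k)$ is its Kummer class in $H^1(k,F)$. The
image of this class in $H^1(k,P)$ is zero by \eqref{eqn:Kummer}, because $P$ is
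a quotient of $\Pi_D$.

We claim that $H^1(k,F) \to H^1(k,P)$ is injective. This is clear on the
prime-to-$p$ part, as $\pi_1V$ is a pro-$p$ group (it is zero if $p = 0$). On
the $p$-part, it follows from \lemref{lem:Unip} if $k$ has an extension of
degree divisible by $p$. Otherwise, the $p$-part of $H^1(k,F)$ is zero.

We conclude that $f(z) \in mG(k) + r(R(k))$. By \lemref{lem:Regular}(2), there
are cycles $z_1, z_2$ of degree zero such that $z_2$ vanishes in $C(X,D)$ and
$f(z - mz_1 - z_2) = 0$. \thmref{thm:Key} now gives $z \in m\,C(X,D)_0$.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of \thmref{thm:Main}]
Part (1) is \propref{prop:Rec}. For (2) and (3), assume that $k$ has index one.
The map $\alb$ is onto by \lemref{lem:Regular}(2). Let $F$ be a finite quotient
module of $\Pi_D$, and choose a maximal regular map to a group $G$ which detects
it. Then $F$ is the kernel of an isogeny $G_1 \to G$ with $G_1$ connected. Both
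maps in
\[
Z_0(U)_0 \to G(k) \to H^1(k,F)
\]
are onto, the second because $H^1(k,G_1) = 0$. Hence $\rho_{X|D}$ has dense
image.

Let $I$ be the subgroup described in \propref{prop:Exact}. It contains every
divisible subgroup of $C(X,D)$. We show that it is divisible by any given prime
$\ell$. If $\Lambda$ is a $\Z_\ell$-lattice with $G_k$-action, the torsion of
$H^1(k,\Lambda)$ is finite. Indeed, it is the quotient of
$H^0(k, \Lambda \otimes \Q_\ell/\Z_\ell)$ by its maximal divisible subgroup. By
\corref{cor:FG}, the $\ell$-primary torsion of $H^1(k,\Pi_D)$ therefore has
finite exponent. The target of $\alb^\uni$ has finite exponent too. So the
$\ell$-primary torsion of $C(X,D)_0/I$ is killed by some $\ell^a$. Given
$z \in I$, write $z = \ell^{a+1}y$. Then $\ell^ay \in I$, and thus
$z \in \ell I$.

Together with \propref{prop:Exact}, this proves (3). Under the hypothesis of
(2), the map $\alb^\uni$ vanishes on $\Ker(\rho_{X|D})$. This is trivial if
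$p = 0$, and follows from \eqref{eqn:Kummer} and \lemref{lem:Unip} if $p > 0$.
Hence $I = \Ker(\rho_{X|D})$, which proves (2).

For (4), let $J$ be the Jacobian of a smooth projective curve with a rational
point. The reciprocity map of this curve is
$\delta \colon J(k) \to H^1(k, \pi_1J)$. Since ${\rm cd}(k) \le 1$, its target
maps onto $H^1(k, J(\ov{k})[m])$ for every $m$. So density implies
$H^1(k,J) = 0$. Every abelian variety is a quotient of a product of such
Jacobians, and $H^2(k,-)$ vanishes on algebraic groups. Thus all torsors under
abelian varieties are trivial.

In particular, every smooth projective geometrically connected curve has a
rational divisor class of degree one. As ${\rm Br}(k) = 0$, this class is
represented by a divisor, which can be moved off any finite set. By (B), $k$ has
index one.
\end{proof}

\begin{proof}[Proof of \corref{cor:QF}]
Let $\varphi$ be the chosen generator of $G_k$. The Frobenius element at a
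closed point $x$ is the image of $\varphi^{[k(x):k]} \in G_{k(x)}$. Conductors
are unchanged by extension of constants. The Hochschild-Serre sequence therefore
gives an exact sequence
\[
0 \to (\Pi_D)_{G_k} \to \pi^\adiv_1(X,D) \to \wh{\Z} \to 0.
\]
Evaluation of cocycles at $\varphi$ identifies $H^1(k,\Pi_D)$ with
$(\Pi_D)_{G_k}$. Under this identification, the Frobenius map on cycles of
degree zero is $\rho$, up to a universal sign. Its composite with the map to
$\wh{\Z}$ is the degree. Cycles which vanish in $C(X,D)$ have degree zero, so
\propref{prop:Rec} gives the map \eqref{eqn:GK}.

If $k$ has index one, the degree is onto $\Z$, and \thmref{thm:Main}(2) gives
the assertions about the image and the kernel. Conversely, density forces every
smooth projective geometrically connected curve to have a divisor of degree one.
By (B), $k$ then has index one.

If $k$ is finite, choose $D' \ge D$ whose support contains the singular locus of
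$X$. Then $C(X,D')_0$ is finite by \cite[Theorem~1.3]{GK2}, and it maps onto
$C(X,D)_0$.
\end{proof}

\section{The torsion theorem with modulus}\label{sec:Tors}
Let $k$, $X$ and $D$ be as in \thmref{thm:Roitman}, and put
$U = X \setminus |D|$. Recall that $\CH_0(X|D)$ is the quotient of $Z_0(U)$ by
the push-forwards of the divisors of functions $h$ on normalized curves
$\nu \colon Y \to X$ meeting $U$, with $h \equiv 1$ modulo $\nu^*D$. We use the
following theorem of Krishna \cite{Kr}. There is a regular map from $U$ to a
semi-abelian variety which induces a homomorphism on $\CH_0(X|D_\red)_0$ that is
injective on torsion.

\begin{proof}[Proof of \thmref{thm:Roitman}]
The reciprocity sheaf $h_0(X,D)$ has a tautological section over $U$, and its
group of sections over $k$ is $\CH_0(X|D)$ (see \cite{KSY}). By (C4), the
identity on cycles induces a surjection $C(X,D') \to \CH_0(X|D)$ for some
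$D' \ge D$. The groups $R_{x,n_E}(k)$ map to zero by the definition of
$\CH_0(X|D)$. So \lemref{lem:Change}(2) gives a surjection
\[
q \colon C(X,D) \to \CH_0(X|D).
\]

We next check that $\alb$ factors through $q$. On a transversal branch along a
divisor not contained in $|D|$, the map $\alb$ has modulus zero, so it extends
over the boundary point. It follows that $\alb$ is defined at all points of $U$
of codimension one. By Weil's extension theorem, it is defined on all of $U$.
Let $\nu \colon Y \to X$ be a normalized curve meeting $U$, and let $y$ be a
point of multiplicity $e > 0$ in $\nu^*D$. By \thmref{thm:Ram}(1) and
\lemref{lem:Groups}(2), the map $R_{y,e} \to A$ is zero. Thus $\alb$ kills the
relations which define $\CH_0(X|D)$.

Let $T'$ be the kernel of the resulting surjection $\CH_0(X|D)_0 \to A(k)$. Then
$T' = q(T)$, which is divisible by \thmref{thm:Main}(3). The torsion subgroup
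$T'_{\rm tors}$ is therefore divisible as well.

Krishna's regular map factors through $C(X,D)_0$ by way of $q$. It thus has
modulus $D$ and factors through $\alb$. By his theorem, $T'_{\rm tors}$ lies in
the kernel of $\CH_0(X|D) \to \CH_0(X|D_\red)$. Choose $a$ with
$p^aD_\red \ge D$. If $h \equiv 1$ modulo $\nu^*D_\red$, then
$h^{p^a} \equiv 1$ modulo $\nu^*D$. So this kernel is killed by $p^a$. A
divisible group of finite exponent is zero. Hence $T'$ is uniquely divisible,
and the assertion about torsion follows.
\end{proof}

\end{document}
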